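\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pl}{\mathbf{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Ker}{Ker}
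\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Connected components of degeneracy loci of nef vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a nef bundle of rank $r$ on a smooth complex projective variety $X$, and let $Z$ be the degeneracy locus of a morphism $\O_X^{\oplus(r+1-k)}\to\E$. Assume that $Z$ is nonempty and reduced of pure codimension $k$. We prove that $Z$ is connected if $c_{k+1}(\E)\ne0$, and that it has at least $r+1-k-h^0(\E^*)$ connected components otherwise. The bound is sharp. Buttinelli, Lopez and Vacca obtained this for globally generated bundles and $k\le2$. For globally generated bundles we also give, for all $r$ and $k$, a necessary and sufficient cohomological condition for connectedness and a formula for the number of components.
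\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Fulton and Lazarsfeld \cite{fl1}, the degeneracy loci of a morphism $\F\to\E$ of vector bundles on a complex projective variety are connected as soon as their expected dimension is positive and $\F^*\otimes\E$ is ample. This fails on the boundary of the ample cone, already for line bundles, and one would like to know exactly when it fails.

Let $\E$ be a bundle of rank $r$ on a smooth projective variety $X$, let $s=h^0(\E^*)$, and consider the loci
$$Z=D_{r-k}(\varphi)=\{x\in X:\rk\varphi(x)\le r-k\},\qquad \varphi:\O_X^{\oplus(r+1-k)}\to\E,$$
whose expected class is $c_k(\E)$. Buttinelli, Lopez and Vacca \cite[Thm.~1]{blv} studied the case in which $\E$ is globally generated and $Z$ is reduced of pure codimension $k$. For $k\le2$ they showed that $Z$ is connected if $c_{k+1}(\E)\ne0$, and has at least $r+1-k-s$ components if $c_{k+1}(\E)=0$. They also obtained the lower bound for $k=3$ when $H^1(\O_X)=0$, and for larger $k$ under additional vanishing hypotheses \cite[Lemma 6.2]{blv}. Applications to Ulrich bundles are developed in \cite{blv,blv2}. For globally generated bundles, the connectedness half is known for every $k$: it is the case of special Schubert varieties in Debarre's Bertini theorem for Grassmannians \cite[Th.~8.1]{deb} (see also \cite{pe}).

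Our main result removes the restrictions on $k$ and on $X$, and replaces global generation by nefness.

\begin{bthm}\label{main}
Let $X$ be a smooth irreducible projective variety of dimension $n$, let $\E$ be a nef bundle of rank $r$ on $X$ and let $s=h^0(\E^*)$. Let $1\le k\le\min\{r,n\}$ and let $\varphi:\O_X^{\oplus(r+1-k)}\to\E$ be such that $Z=D_{r-k}(\varphi)$ is nonempty and reduced of pure codimension $k$. Then $r\ge k+s$. Among the conditions
\begin{itemize}
\item[(i)] $c_{k+1}(\E)=0$,
\item[(ii)] $Z$ has at least $r+1-k-s$ connected components,
\item[(iii)] $Z$ is disconnected,
\end{itemize}
(i) implies (ii) and (iii) implies (i). Hence the three are equivalent if $r\ge k+s+1$.

Furthermore, $Z$ is connected in each of the following cases:
\begin{itemize}
\item[(iv)] $\E$ is V-big and $k\le\min\{r-1,n-1\}$.
\item[(v)] $D_{r-k-1}(\varphi)\ne\emptyset$. This holds if $\E$ is globally generated, $\varphi$ is general and $Z$ is singular.
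\end{itemize}
\end{bthm}

The bound in (ii) is attained for all $n,r,k,s$ (Example \ref{sharp}), and both implications fail without nefness (Example \ref{notnef}). The connectedness half needs no hypothesis on the morphism, and the source need not be trivial.

\begin{bthm}\label{any}
Let $X$ be an irreducible, possibly singular, projective variety of dimension $n$ with a very ample divisor $H$. Let $1\le k\le\min\{r,n-1\}$ and let $\E,\F$ be bundles of ranks $r$ and $r+1-k$, with $\E$ and $\F^*$ nef. If $c_{k+1}(\E-\F)H^{n-k-1}\ne0$, then $D_{r-k}(\varphi)$ is nonempty and connected for every morphism $\varphi:\F\to\E$.
\end{bthm}

Theorem \ref{main} does not decide connectedness when $r=k+s$, for example for zero loci of sections. In that case $c_{k+1}(\E)=0$ automatically, and $Z$ may or may not be connected. It is studied in \cite[\S11]{blv} for $r=2$, where a characterization is given when $H^1(\O_X)=0$. For globally generated bundles we settle it by a criterion valid for all $X$, $r$ and $k$.

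\begin{bthm}\label{ggthm}
In the setting of Theorem \ref{main}, assume that $\E$ is globally generated. Then $Z$ is connected if and only if
\begin{equation}\label{crit}
H^j(\Lambda^{r-k+j}\E^*)=0\quad\text{for }1\le j\le k.
\end{equation}
Moreover, let $M$ be the kernel of $H^0(\E)\otimes\O_X\to\E$ and let $m$ be its rank. If $c_{k+1}(\E)=0$, the number of connected components of $Z$ is
\begin{equation}\label{count}
\sum_{i=0}^k(-1)^i\binom{m+k-1}{i}\,h^k(S^{k-i}M\otimes\det\E^*).
\end{equation}
\end{bthm}

None of the $k$ vanishings in \eqref{crit} can be omitted (Example \ref{indep}). For Ulrich bundles we get the following extension of \cite[Cor.~1]{blv} to every codimension.

\begin{bcor}\label{ulrich}
Let $\E$ be an Ulrich bundle of rank $r$ on a smooth irreducible variety $X\subset\P^N$ of dimension $n$. Let $k\ge1$ and let $Z=D_{r-k}(\varphi)$ be nonempty and reduced of pure codimension $k$.
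\begin{itemize}
\item[(i)] If $k\le r-1$, then $Z$ is disconnected if and only if $c_{k+1}(\E)=0$, and in that case it has at least $r+1-k$ connected components.
\item[(ii)] If $k=r$, then $Z$ is connected if and only if $H^j(\Lambda^j\E^*)=0$ for $1\le j\le r$.
\item[(iii)] If $k\le\min\{r-1,n-1\}$ and the lines on which $\E$ is not ample do not cover $X$, then $Z$ is connected.
\end{itemize}
\end{bcor}

For a globally generated bundle, the lower bound follows quickly from the geometry of the variety of sections having a zero (Remark \ref{quick}). A nef bundle may have no sections other than those given by $\varphi$, so Theorem \ref{main} needs other tools. We deduce Theorem \ref{any} from the Hodge index theorem for top Chern classes of Ross and Toma \cite{rt}, which rests on \cite{bg}; see \cite{ls,lz} for recent developments. The lower bound comes from a splitting criterion, Proposition \ref{split}, which is the main point of the paper. Its proof applies the Hodge--Riemann relations on the blow-up of a nodal hypersurface in $\P(\E)$. Theorem \ref{ggthm} uses Koll\'ar's theorems on higher direct images \cite{ko}.

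Section \ref{examples} contains examples. They show also that \eqref{crit} does not extend to nef bundles, for which we have no criterion when $r=k+s$, and that for loci of higher corank connectedness is not determined by which Schur classes vanish.

\section{Notation}

All varieties are defined over $\C$.

\begin{notation}\hfill
\begin{itemize}
\item Except in Theorem \ref{any}, $X$ is smooth, irreducible and projective of dimension $n\ge1$. We fix a very ample divisor $H$ on $X$.
\item $\P(\E)$ is the bundle of one-dimensional quotients of $\E$, and $\Pl(\E)$ is the bundle of lines in $\E$.
\item $\E\langle\delta\rangle$ is the twist of $\E$ by a $\Q$-divisor class $\delta$, as in \cite[\S6.2]{la2}.
\item $c_i(\E)$ is taken in the Chow ring, and $c(\E-\F)=c(\E)/c(\F)$.
\item $\B_+$ denotes the augmented base locus. A bundle $\E$ is V-big if $\B_+(\E)\ne X$.
\item $D_{r-k}(\varphi)$ has the scheme structure given by the maximal minors of $\varphi$.
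\item We often omit pull-backs from the notation for bundles and classes.
\end{itemize}
\end{notation}

\section{Definitions and preliminary results}

The first lemma requires no positivity.

\begin{lemma}\label{kernel}
Let $\E$ be a bundle of rank $r$ on $X$, let $k\ge1$ and let $W$ be a vector space of dimension $r+1-k$. Let $\varphi:W\otimes\O_X\to\E$ be such that $Z=D_{r-k}(\varphi)$ is nonempty and reduced of pure codimension $k$.
\begin{itemize}
\item[(i)] $\Ker\varphi(x)$ is a line at every smooth point $x$ of $Z$.
\item[(ii)] If $c_{k+1}(\E)\ne0$, then $k\le\min\{r-1,n-1\}$ and $c_{k+1}(\E)H^{n-k-1}>0$.
\item[(iii)] If $c_{k+1}(\E)=0$, then $\Ker\varphi(x)$ is a line for every $x\in Z$, and this line depends only on the connected component of $Z$ containing $x$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\dim\Ker\varphi(x)\ge2$, the maximal minors of $\varphi$ lie in $\mathfrak m_x^2$, so $Z$ is singular at $x$. This gives (i).

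Choose a smooth point on each irreducible component of $Z$, and a hyperplane $W'\subset W$ containing none of the corresponding kernels. The locus $Z'\subset Z$ where $\varphi$ is not injective on $W'$ contains no component of $Z$. Hence it is empty or has the expected pure codimension $k+1$, and $[Z']=c_{k+1}(\E)$ by Porteous' formula \cite[Thm.~14.4]{fu}. This gives (ii). If $c_{k+1}(\E)=0$, then $Z'=\emptyset$. Thus all the kernels along $Z$ are lines not contained in $W'$. They define a morphism from $Z$ to the affine space $\Pl(W)\setminus\Pl(W')$, which is constant on each connected component.
\end{proof}

\begin{defi}
Let $\xi$ be a nef divisor on a projective variety. A closed subset $N$ is \emph{$\xi$-null} if $\xi\cdot C=0$ for every curve $C\subset N$.
\end{defi}

The next lemma is in the spirit of Nakamaye's theorem \cite[Thm.~10.3.5]{la2}. Note that $\xi$ is not assumed to be big.

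\begin{lemma}\label{base}
Let $T$ be a smooth irreducible projective variety of dimension $d\ge2$. Let $\xi$ be a nef divisor and $G$ a smooth divisor with $\O_G(\xi)\cong\O_G$. Let $A$ be an ample $\Q$-divisor and $t\in\Q_{>0}$. Then $\B_+(a\xi+A-tG)$ is $\xi$-null for all integers $a\gg0$.
\end{lemma}

\begin{proof}
After rescaling, it suffices to treat $a\xi+3A-tG$ with $A$ very ample and $t$ an integer. Fix $\ell>0$ such that $(\ell-d-1)A-K_T$ is ample. Let $\mathcal S$ be the set of effective $\Q$-divisors numerically equivalent to $a\xi+A-tG$ for some integer $a\ge0$. Let $N$ be the intersection of the zero sets of the multiplier ideals $\J(\ell\Delta)$, for $\Delta\in\mathcal S$, with $N=T$ if $\mathcal S=\emptyset$. Finitely many $\Delta_i\in\mathcal S$ suffice to cut out $N$.

For $a\gg0$, all the classes $\ell(a\xi+2A-tG)-K_T-(d+1)A-\ell\Delta_i$ are ample. By Nadel vanishing and Castelnuovo--Mumford regularity \cite[Prop.~9.4.26]{la2}, the sheaves $\O_T(\ell(a\xi+2A-tG))\otimes\J(\ell\Delta_i)$ are globally generated. Therefore
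$$\B_+(a\xi+3A-tG)\subset\Bs|\ell(a\xi+2A-tG)|\subset N.$$

It remains to show that an irreducible curve $C$ with $\xi\cdot C>0$ is not contained in $N$. Since $\O_G(\xi)$ is trivial, there is a constant $c$, \emph{independent of $a$ and $m$}, such that for $L=a\xi+A$ and $m\ge1$ we have
\begin{equation}\label{few}
h^0(mL)-h^0(mL-mtG)\le\sum_{i=0}^{mt-1}h^0(\O_G(mA-iG))\le c\,m^d.
\end{equation}
Choose $b\ge\ell$ such that $\I_C(bA)$ is globally generated, an integer $q>c\,b^d d!$, and distinct smooth points $p_1,\ldots,p_q$ of $C$. Take $L=q\xi+A$. Every irreducible curve $\Gamma$ satisfies
$$bL\cdot\Gamma\ge\sum_i\mult_{p_i}\Gamma.$$
For $\Gamma=C$ this holds because $L\cdot C\ge q$. For $\Gamma\ne C$ it follows by intersecting with a member of $|bA|$ containing $C$ but not $\Gamma$. So $L-\frac1b\sum E_i$ is nef on the blow-up of the $p_i$, where the $E_i$ are the exceptional divisors.

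Let $m$ be a multiple of $b$. By asymptotic Riemann--Roch for nef divisors \cite[Cor.~1.4.41]{la1}, the sections of $mL$ with multiplicity at least $m/b$ at every $p_i$ form a subspace of codimension
$$\frac{q}{b^d d!}\,m^d+O(m^{d-1}).$$
For $m\gg0$ this exceeds $c\,m^d$. By \eqref{few}, some $D\in|mL-mtG|$ has multiplicity less than $m/b$ at some $p_i$. Then $\Delta=\frac1mD\in\mathcal S$ and $\mult_{p_i}(\ell\Delta)<1$. Hence $\J(\ell\Delta)$ is trivial at $p_i$ by \cite[Prop.~9.5.13]{la2}, and $p_i\notin N$.
\end{proof}

We will need a Hodge--Riemann inequality for a divisor that is not nef. It is close to the results of de Cataldo and Migliorini on semismall maps \cite{dcm1}. We recall the facts that we use about an irreducible projective variety $Y_0$ of dimension $2j$.
\begin{itemize}
\item[(H1)] $IH^i(Y_0,\Q)$ carries a pure Hodge structure of weight $i$. The natural map $H^*(Y_0,\Q)\to IH^*(Y_0,\Q)$ is a morphism of mixed Hodge structures and of $H^*(Y_0,\Q)$-modules, compatible with the intersection pairings. A rational class $\alpha\in IH^{2j}(Y_0)$ of type $(j,j)$ that is annihilated by an ample class satisfies $(-1)^j\alpha^2\ge0$. See \cite{sa1,sa2,dcm2}.
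\item[(H2)] If $Y\to Y_0$ is surjective and $Y$ is smooth and projective, the kernel of $H^i(Y_0,\Q)\to H^i(Y,\Q)$ is $W_{i-1}H^i(Y_0,\Q)$ \cite[Prop.~8.2.5]{del}.
\end{itemize}

\begin{lemma}\label{HR}
Let $T$ be a smooth irreducible projective variety of dimension $2j+1\ge3$, and let $G\subset T$ be a smooth divisor. Let $L$ be a divisor such that every irreducible component of $\B_+(L)$ is contained in $G$ or has dimension at most $j$. Let $\eta$ be an ample $\Q$-divisor and let $\gamma\in H^{2j}(T,\Q)$ be of type $(j,j)$. If $(\eta\gamma)_{|G}=0$ and $L\eta\gamma=0$, then $(-1)^jL\gamma^2\ge0$.
\end{lemma}

\begin{proof}
Write $L=L_0+A_0$, where $A_0$ is an ample $\Q$-divisor and $L_0$ has stable base locus $\B_+(L)$. Resolve the base ideal of a suitable multiple of $L_0$. This gives a birational morphism $\mu:T'\to T$, with $T'$ smooth and projective, and a decomposition
$$\mu^*L\equiv A+\sum a_iF_i,$$
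where $A$ is an ample $\Q$-divisor, $a_i>0$, and the $F_i$ are prime divisors with $\mu(F_i)\subset\B_+(L)$.

The class $\eta\gamma$ restricts to zero on each $\mu(F_i)$, either by hypothesis or because $\dim\mu(F_i)\le j$. Hence $F_i\cdot\mu^*(\eta\gamma)=0$, and so $A\cdot\mu^*(\eta\gamma)=0$. Moreover, $\mu_*F_i$ is zero or a component of $G$. Since $\gamma_{|G}$ is primitive, the Hodge--Riemann relations on $G$ give $(-1)^jF_i\cdot\mu^*\gamma^2\ge0$. Thus it is enough to prove that $(-1)^jA\cdot\mu^*\gamma^2\ge0$.

Let $Y$ be a general member of a very ample multiple of $A$. It is birational to $Y_0=\mu(Y)$. By Lefschetz's theorem and Poincar\'e duality, the Gysin map $H^{2j+2}(Y,\Q)\to H^{2j+4}(T',\Q)$ is injective. Hence $\mu^*(\eta\gamma)_{|Y}=0$. By (H2), $(\eta\gamma)_{|Y_0}$ lies in $W_{2j+1}$, so by purity it maps to zero in $IH^{2j+2}(Y_0)$. Applying (H1) to the image of $\gamma$ in $IH^{2j}(Y_0)$, we obtain $(-1)^jY\cdot\mu^*\gamma^2=(-1)^jY_0\cdot\gamma^2\ge0$.
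\end{proof}

\section{Generalities on nef bundles}

We first recall some known facts.

\begin{lemma}\label{nef}
Let $\G$ be a nef $\Q$-twisted bundle on an irreducible projective variety $Y$ of dimension $d$. Let $A$ be an ample class and let $\alpha_1,\ldots,\alpha_{d-i}$ be nef classes.
\begin{itemize}
\item[(i)] $c_i(\G)\alpha_1\cdots\alpha_{d-i}\ge0$.
\item[(ii)] If this number is positive, then $c_l(\G)A^{d-l}>0$ for $0\le l\le i$.
\item[(iii)] If $Y$ is smooth and $\G$ has rank $d-2$, the form $q(\alpha,\beta)=c_{d-2}(\G)\alpha\beta$ on $N^1(Y)_\R$ has at most one positive eigenvalue. Consequently, if $q(v,v)>0$, $q(w,w)\ge0$ and $q(v,w)=0$, then $q(w,\cdot)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \cite[Thm.~8.2.1]{la2}. In (ii), a large multiple of $A$ dominates each $\alpha_l$, so $c_i(\G)A^{d-i}>0$. The Schur class $c_1(\G)c_{i-1}(\G)-c_i(\G)$ is numerically nonnegative by \cite{fl2} (see \cite[\S8.3]{la2}). Hence $c_{i-1}(\G)c_1(\G)A^{d-i}>0$. As $c_1(\G)$ is nef, we conclude by descending induction.

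For an ample bundle, the form in (iii) has exactly one positive eigenvalue by \cite[Thm.~1.1]{rt}. The nef $\Q$-twisted case follows by a Bloch--Gieseker covering and a limit; see also \cite[Ex.~1.3]{ls}. For the last assertion, $q$ is negative semidefinite on $v^\perp$. So $w$ is isotropic, and therefore orthogonal to $v^\perp$ as well as to $v$.
\end{proof}

The lower bound in Theorem \ref{main} will be deduced from the following criterion.

\begin{prop}\label{split}
Let $\E$ be a nef bundle of rank $n+1$ on $X$ and let $\sigma,\tau\in H^0(\E)$, with $\sigma$ nowhere zero. Assume that the zero scheme $Z$ of the image of $\tau$ in $\E/\O_X\sigma$ is finite, reduced and nonempty, and that $\tau$ itself vanishes on $Z$. Then there is a morphism $u:\E\to\O_X$ with $u(\sigma)=1$ and $u(\tau)=0$.
\end{prop}

\begin{proof}
It suffices to find $u$ with $u(\sigma)=1$, since $u(\tau)$ is then a constant that vanishes on $Z$. If $n=1$, then $\tau$ defines a map $\O_X(Z)\to\E$ whose composition with $\E\to\E/\O_X\sigma$ is an isomorphism, and we are done.

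Let $n\ge2$ and assume that $u$ does not exist. Set $j=n-1$, let $\nu>0$ be the cardinality of $Z$, and let $\xi$ be the tautological class on $\P(\E)$.

\smallskip
\noindent\emph{Step 1. Every $\xi$-null subvariety $N\subset\P(\E)$ has dimension at most $j$.}

Take $N$ irreducible. Since $\xi$ is ample on the fibers, $\rho:N\to X$ is finite. Suppose that it is surjective. The divisor $\P(\E/\O_X\sigma)\in|\xi|$ either contains $N$ or is disjoint from it. In the first case, $\rho^*(\E/\O_X\sigma)$ has a numerically trivial quotient line bundle, so its top Chern number is zero. But that number is $\nu\deg\rho$. In the second case $\sigma$ trivializes $\O_N(\xi)$, and we get a morphism $\E\to\rho_*\O_N$ sending $\sigma$ to $1$. Composing with $\frac1{\deg\rho}\mathrm{Tr}:\rho_*\O_N\to\O_X$ gives $u$. Both cases are contradictory.

\smallskip
\noindent\emph{Step 2. A nodal hypersurface.}

Let $\Theta\in|\xi|$ be the divisor defined by $\tau$. Near $x\in Z$, write $\tau=z_0\sigma+\sum_{i=1}^nz_ie_i$ in a local frame $\sigma,e_1,\ldots,e_n$. By hypothesis $z_1,\ldots,z_n$ are local coordinates at $x$ and $z_0(x)=0$. Adding multiples of $\sigma$ to the $e_i$, we may assume that
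\begin{equation}\label{local}
\tau=z_1e_1+\cdots+z_ne_n.
\end{equation}
In the corresponding fiber coordinates $[y_0:\cdots:y_n]$, the equation of $\Theta$ is $\sum_{i=1}^nz_iy_i=0$. Thus $\Theta$ is irreducible, and it is smooth except for one ordinary double point $o_x=(x,[1:0:\cdots:0])$ over each $x\in Z$.

Let $T\to\Theta$ be the blow-up of these points. Then $T$ is smooth of dimension $2j+1$, and the exceptional divisor $G=\sum_xG_x$ is a disjoint union of smooth quadrics of dimension $2j$. From now on we compute in $H^*(T,\Q)$. Note that $\xi G_x=HG_x=0$, and that $-G_x$ restricts to the hyperplane class $g$ on $G_x$.

Let $F_x\subset T$ be the strict transform of the fiber $\P(\E(x))\subset\Theta$. It has codimension $j$, and it meets $G_x$ transversally along the maximal linear subspace $\Lambda=\{z_1=\cdots=z_n=0\}$. The subspace $\Lambda'=\{z_2=\cdots=z_n=y_1=0\}$ of $G_x$ meets $\Lambda$ in codimension one, so it belongs to the other ruling. Set $p_x=\frac12(\Lambda-\Lambda')$. By the standard description of the cohomology of a quadric, $g^j$ and $p_x$ form a basis of $H^{2j}(G_x,\Q)$, and
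$$g^j=\Lambda+\Lambda',\qquad g\,p_x=0,\qquad p_x^2=\tfrac12(-1)^j.$$
Define $f_x=[F_x]-\frac12(-G_x)^j$. Then $f_x$ restricts to $p_x$ on $G_x$ and to zero on the other components of $G$. Also $Hf_x=0$.

Let $\phi$ be the class of a general fiber of $T\to X$. We specialize this fiber along the arc $z_2=\cdots=z_n=0$, $z_1\to0$. In $\Theta$ the fibers sweep out the smooth manifold $\{z_2=\cdots=z_n=y_1=0\}$, which passes through $o_x$. So the limit in $T$ is the sum of $\Lambda'$ and the strict transform of the hyperplane $\{y_1=0\}\subset\P(\E(x))$. The latter has class $\xi[F_x]-[\Lambda]$. Hence
\begin{equation}\label{fiber}
\phi=\xi[F_x]-[\Lambda]+[\Lambda']=(\xi-2G_x)f_x.
\end{equation}
Setting $f=\sum_xf_x$ and summing over $Z$, we get $\nu\phi=(\xi-2G)f$.

\smallskip
\noindent\emph{Step 3. A class in degree $2j$.}

Let $\widetilde X\to X$ be the blow-up of $Z$, with exceptional divisor $E$. By \eqref{local}, $\tau$ defines a subbundle $\O(E)\subset\E$ on $\widetilde X$. The quotient $\cQ$ is nef of rank $n$, and $\sigma$ induces a nowhere vanishing section of $\cQ$. Thus $c_n(\cQ)=0$. For a positive integer $a$, set $h=\frac1aH$ and
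$$e=\frac1\nu\,c_n(\cQ\langle h\rangle)=\frac1\nu\sum_{i=1}^na^{-i}c_{n-i}(\cQ)H^i.$$
Then $e\ge0$ by Lemma \ref{nef}(i), and $ae$ is bounded independently of $a$. Fix an integer $t$ such that $t>2ae$ for all $a\ge1$.

The natural map $\P(\cQ)\to\Theta$ is birational. On $\P(\cQ)$, let $S$ be the kernel of $\cQ\to\O(\xi)$, a bundle of rank $j$. We have $(\xi+h)\,c_j(S\langle h\rangle)=c_n(\cQ\langle h\rangle)$, and $S$ restricts to $\Omega_{\P^j}(1)$ on the fibers. Pull $c_j(S\langle h\rangle)$ back to a smooth birational model dominating both $\P(\cQ)$ and $T$, and push it forward to $T$. By the projection formula, the resulting class $\gamma_0$ of type $(j,j)$ satisfies
\begin{equation}\label{gamma0}
(\xi+h)\gamma_0=\nu e\,\phi=e(\xi-2G)f,\qquad\gamma_0\phi=(-1)^j.
\end{equation}
Adding multiples of the classes $G_x^j$ to $\gamma_0$ does not affect \eqref{gamma0}. So we may assume that $\gamma_0$ restricts to $\lambda_xp_x$ on $G_x$, for some $\lambda_x\in\Q$. Multiply \eqref{fiber} by $\gamma_0$ and use $hf_x=\phi f_x=0$:
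$$(-1)^j=(\xi+h-2G_x)f_x\gamma_0=\nu e\,\phi f_x-2\lambda_xp_x^2=-(-1)^j\lambda_x.$$
Hence $\lambda_x=-1$ for every $x\in Z$.

Now set $\gamma=\gamma_0-ef$. It restricts to $-(1+e)p_x$ on $G_x$, so $G\gamma=-(1+e)Gf$. By \eqref{gamma0},
$$(\xi+h)\gamma=-2e\,Gf=\frac{2e}{1+e}\,G\gamma.$$
For the divisor $L=a\xi+H-tG$ this gives
\begin{equation}\label{key}
L\gamma=-c\,G\gamma,\qquad\text{where }c=t-\frac{2ae}{1+e}>0.
\end{equation}

\smallskip
\noindent\emph{Step 4. The contradiction.}

As $\E$ is nef, $\xi+H$ is ample on $\Theta$. Choose a rational $0<\delta<1$ such that $\eta=\xi+H-\delta G$ is ample on $T$. Then
$$L=(a-1)\xi+\eta-(t-\delta)G,$$
where $\eta$ and $t$ do not depend on $a$. By Lemma \ref{base} we can choose $a$ so that $\B_+(L)$ is $\xi$-null. By Step 1, each component of $\B_+(L)$ not contained in $G$ has dimension at most $j$.

Since $g\,p_x=0$, we have $(\eta\gamma)_{|G}=0$, and then $L\eta\gamma=0$ by \eqref{key}. Lemma \ref{HR} gives $(-1)^jL\gamma^2\ge0$. On the other hand, \eqref{key} gives
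$$(-1)^jL\gamma^2=-c\,(-1)^jG\gamma^2=-\tfrac12\,c\,\nu(1+e)^2<0.$$
This contradiction proves the proposition.
\end{proof}

\section{Connectedness of degeneracy loci}

We start with Theorem \ref{any}. Twisting by the hyperplane class of an auxiliary projective space, as we do below, is a device borrowed from \cite{rt}.

\begin{proof}[Proof of Theorem \ref{any}]
Every irreducible component of $Z=D_{r-k}(\varphi)$ has dimension at least $n-k$. Cutting with general members of $|H|$, we may therefore assume that $n=k+1$.

The variety $\Pl(\F)$ has dimension $r+1$, and $h=c_1(\O_{\Pl(\F)}(1))$ is nef. The composition $\O(-1)\to\F\to\E$ is a section of $\E(1)$, whose zero scheme $\widetilde Z$ maps onto $Z$. Pushing forward to $X$, we find
$$c_r(\E(1))\,h=c_{k+1}(\E-\F)\ne0.$$
Hence $\widetilde Z\ne\emptyset$, and this number is positive by Lemma \ref{nef}(i).

Suppose that $\widetilde Z$ is disconnected. Let $Y\to\Pl(\F)$ be a resolution on which the ideal of $\widetilde Z$ becomes $\O_Y(-E)$. Then $E=E_1+E_2$, where $E_1,E_2$ are nonzero effective divisors with disjoint supports. There is an exact sequence of bundles
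$$0\to\O_Y(E-h)\to\E\to\cQ\to0,$$
with $\cQ$ nef of rank $m=r-1$. For rational $t\in[0,1]$, the twists $\E_t=\E\langle(1-t)h\rangle$ and $\cQ_t=\cQ\langle(1-t)h\rangle$ are nef, and
\begin{equation}\label{whitney}
c_{i+1}(\E_t)=c_{i+1}(\cQ_t)+(E-th)\,c_i(\cQ_t).
\end{equation}
In particular $c_m(\cQ_0)Eh=c_r(\E_0)h>0$. After exchanging $E_1$ and $E_2$ if necessary, we can fix a small $t>0$ such that $c_m(\cQ_t)E_1h>0$. Let $A$ be very ample on $Y$. Lemma \ref{nef}(ii), applied to a component of $E_1$, gives
\begin{equation}\label{E1}
c_l(\cQ_t)E_1A^{m+1-l}>0\quad\text{for }0\le l\le m.
\end{equation}

Let $i\le m$ be the largest integer such that $c_i(\cQ_t)E_2A^{m+1-i}>0$. It exists because $E_2\ne0$. Let $Y'\subset Y$ be the intersection of $m-i$ general members of $|A|$, and let $u$ be the hyperplane class of $\P^{m-i}$, with $u=0$ if $i=m$. The variety $Y'\times\P^{m-i}$ has dimension $m+2$. Let $q$ be the form of Lemma \ref{nef}(iii) defined on it by $\cQ_t\langle u\rangle$. For classes $\alpha,\beta$ coming from $Y$ we have
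$$q(\alpha,\beta)=c_i(\cQ_t)A^{m-i}\alpha\beta,\qquad q(\alpha,u)=c_{i+1}(\cQ_t)A^{m-i}\alpha,\qquad q(u,u)\ge0.$$
Multiply \eqref{whitney} by $E_lA^{m-i}$, for $l=1,2$. Since $E_1E_2=0$, Lemma \ref{nef}(i) gives
\begin{equation}\label{ineq}
q(E_l,E_l)+q(E_l,u)\ge t\,q(E_l,h)\ge0.
\end{equation}

By the choice of $i$ we have $q(E_2,u)=0$. So $q(E_2,E_2)\ge0$, and $v=E_1+u$ is orthogonal to $E_2$. Moreover, by \eqref{ineq},
$$q(v,v)\ge t\,q(E_1,h)+q(E_1,u).$$
Both terms on the right are nonnegative. The first is positive if $i=m$, and the second is positive if $i<m$, by \eqref{E1}. Lemma \ref{nef}(iii) now yields $q(E_2,A)=0$, contradicting the choice of $i$. Thus $\widetilde Z$ is connected, and so is $Z$.
\end{proof}

For the lower bound we show that the kernels of $\varphi$ satisfy no linear relations other than those coming from $H^0(\E^*)$.

\begin{prop}\label{span}
In the setting of Theorem \ref{main}, write $\varphi:W\otimes\O_X\to\E$. If $\ell\in W^*$ vanishes on $\Ker\varphi(x)$ for every $x\in Z$, then $\ell=u\circ\varphi$ for some $u\in H^0(\E^*)$. In particular, these kernels span a subspace of $W$ of dimension at least $r+1-k-s$.
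\end{prop}

\begin{proof}
Let $X'$ be a general complete intersection of dimension $k$ in $X$, cut out successively by hypersurfaces of large degree. By Serre duality and Serre vanishing, $H^0(\E^*)\to H^0(\E^*_{|X'})$ is bijective. By Bertini's theorem, $Z\cap X'$ is finite, reduced and nonempty. Since $u\circ\varphi$ is constant for any $u\in H^0(\E^*)$, we may replace $X$ by $X'$. So we assume that $n=k$, and that $\ell\ne0$.

By Lemma \ref{kernel}(i), the kernels are finitely many lines, all contained in $\Ker\ell$. Choose a hyperplane $U\subset\Ker\ell$ containing none of them. Pick $\tau\in\Ker\ell\setminus U$ and $\sigma\in W$ with $\ell(\sigma)=1$. No kernel lies in $U\oplus\C\sigma$, so $\varphi$ is injective on this subspace at every point of $X$. Hence $\E'=\E/\varphi(U\otimes\O_X)$ is a nef bundle of rank $n+1$, in which $\sigma$ is nowhere zero. The zero scheme of $\tau$ in $\E'/\O_X\sigma$ is $Z$.

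For $x\in Z$, the line $\Ker\varphi(x)$ is spanned by a vector of $\tau+U$. So $\tau$ vanishes at $x$ as a section of $\E'$. Proposition \ref{split} gives a morphism $\E'\to\O_X$ sending $\sigma$ to $1$ and $\tau$ to $0$. Its composition with $\E\to\E'$ is the required $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A nonzero morphism $\E\to\O_X$ is surjective: otherwise $\E$ would have a quotient of negative degree on some smooth curve mapping to $X$. Hence the natural map $\E\to H^0(\E^*)^*\otimes\O_X$ is surjective, and $c_i(\E)=0$ for $i>r-s$. Since $c_k(\E)=[Z]\ne0$, we get $r\ge k+s$.

Assume (i). By Lemma \ref{kernel}(iii), each connected component of $Z$ contributes a single kernel line. By Proposition \ref{span} there are at least $r+1-k-s$ distinct such lines, which proves (ii).

If (i) fails, then $Z$ is connected by Lemma \ref{kernel}(ii) and Theorem \ref{any} with $\F$ trivial. Thus (iii) implies (i). Clearly (ii) implies (iii) when $r\ge k+s+1$.

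A nef and V-big bundle has $c_i(\E)\ne0$ for $1\le i\le\min\{r,n\}$, by \cite[Prop.~4.3(i)]{blv}. So (i) fails in case (iv). It fails in case (v) by Lemma \ref{kernel}(iii). Finally, if $\E$ is globally generated and $\varphi$ is general, the singular locus of $Z$ is $D_{r-k-1}(\varphi)$ \cite[Lemma 3.5]{blv}.
\end{proof}

\section{Globally generated bundles}

In this section $\E$ is globally generated. We use the following results of Koll\'ar \cite[Thm.~2.1 and Prop.~7.6]{ko}. Let $f:P\to\P^N$ be a morphism from a smooth irreducible projective variety, with image $\Delta$, and let $d=\dim P-\dim\Delta$.
\begin{itemize}
\item[(K1)] $R^vf_*\omega_P=0$ for $v>d$, and $H^u((R^vf_*\omega_P)(t))=0$ for all $v$ and all $u,t\ge1$.
\item[(K2)] If $\Delta$ is smooth and the fibers are connected, then $R^df_*\omega_P\cong\omega_\Delta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{ggthm}]
The Eagon--Northcott complex is a resolution
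$$0\to\G_k\to\cdots\to\G_1\to\I_Z\to0,$$
where $\G_j$ is a direct sum of copies of $\Lambda^{r-k+j}\E^*$. So \eqref{crit} implies that $H^1(\I_Z)=0$, and then $Z$ is connected.

For the other assertions we use the usual incidence variety of zeros of sections (see for example \cite{als}). Let $V=H^0(\E)$ and $\Pl(V)=\P^N$. Then $m=N+1-r$, and $m\ge1$ because $\E$ is not trivial. Let
$$P=\Pl(M)=\{(x,[v]):v(x)=0\}\subset X\times\P^N,$$
with projections $\pi:P\to X$ and $f:P\to\P^N$. Set $\Delta=f(P)$, and let $\kappa\ge k$ be the largest integer with $c_\kappa(\E)\ne0$.

Let $1\le i\le\min\{r,n\}$ and let $W\subset V$ be general of dimension $r+1-i$. The degeneracy locus of $W\otimes\O_X\to\E$ is $\pi(f^{-1}(\Pl(W)))$, and it is nonempty if and only if $c_i(\E)\ne0$ \cite[Lemma 4.1]{blv}. It follows that
$$\dim\Delta=N-r+\kappa=m+\kappa-1,\qquad\dim P-\dim\Delta=n-\kappa.$$

Let $e$ be the number of connected components of a general fiber of $P\to\Delta$, and set $\delta=e\deg\Delta$. We claim that \emph{if $\kappa=k$, then $Z$ has exactly $\delta$ connected components}. By \cite[Prop.~6.1]{blv} this number does not depend on $\varphi$. So we may assume that $\varphi$ is given by a general $W\subset V$ of dimension $r+1-k$. Then $\Pl(W)$ meets $\Delta$ in $\deg\Delta$ general points, and $f^{-1}(\Pl(W))$ has $\delta$ connected components. It maps bijectively onto $Z$ by Lemma \ref{kernel}(iii), which proves the claim.

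Next, fix $1\le j\le k$, and set $a=r-k+j$ and $\cQ=T_{\P^N}(-1)$. On $P$ there is an exact sequence
$$0\to\pi^*\E^*\to f^*\cQ^*\to\Omega_{P/X}\otimes f^*\O(1)\to0.$$
For $b\ge1$, the bundle $\Omega^b(b)$ on a projective space has no cohomology. Filtering $f^*\Lambda^a\cQ^*$, we deduce that $R\pi_*f^*\Lambda^a\cQ^*\cong\Lambda^a\E^*$. Since $\dim P-j=(N-a)+(n-k)$, Serre duality gives
\begin{equation}\label{dual}
H^j(\Lambda^a\E^*)^*\cong H^{(N-a)+(n-k)}(P,\omega_P\otimes f^*\Lambda^a\cQ).
\end{equation}
Now use (K1) and the Koszul complex
$$0\to\Lambda^a\cQ\to\Lambda^{a+1}V\otimes\O(1)\to\cdots\to\Lambda^{N+1}V\otimes\O(N+1-a)\to0.$$
They show that $H^u(R^vf_*\omega_P\otimes\Lambda^a\cQ)=0$ unless $u\le N-a$ and $v\le n-\kappa$. By the Leray spectral sequence, \eqref{dual} vanishes if $\kappa>k$. If $\kappa=k$, it is isomorphic to
$$H^{N-a}(\G\otimes\Lambda^a\cQ),\qquad\text{where }\G=R^{n-k}f_*\omega_P.$$

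Suppose that $\kappa=k$ and that $Z$ is connected. Then $\delta=1$. So $\Delta$ is a linear space, $f$ has connected fibers, and $\G\cong\omega_\Delta$ by (K2). Serre duality on $\Delta$ gives
$$H^j(\Lambda^a\E^*)\cong H^j(\Delta,\Omega^a_{\P^N}(a)_{|\Delta}).$$
This group is zero, because $\Omega^a_{\P^N}(a)_{|\Delta}$ is a direct sum of bundles $\Omega^b_\Delta(b)$ with $b\ge0$. Thus connectedness implies \eqref{crit} in all cases.

Finally, assume that $c_{k+1}(\E)=0$, so that $\kappa=k$ by Lemma \ref{nef}(ii) and \cite[Lemma 4.1]{blv}. Set $y=\dim\Delta=m+k-1$. The sheaf $\G$ has rank $e$ on $\Delta$, so its Hilbert polynomial $p(t)$ has leading term $\delta\,t^y/y!$. For $t\ge1$, (K1) and Serre duality give
$$p(t)=h^0(\G(t))=h^{n-k}(\omega_P\otimes f^*\O(t))=h^y(f^*\O(-t)).$$
Pushing forward to $X$, we find
$$p(t)=0\ \text{ for }1\le t<m,\qquad p(t)=h^k(S^{t-m}M\otimes\det\E^*)\ \text{ for }t\ge m.$$
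The $y$-th finite difference of $p$ is the constant $\delta$. Hence $\delta=\sum_{i=0}^y(-1)^i\binom yi\,p(m+k-i)$, which is \eqref{count}.
\end{proof}

\begin{remark}\label{quick}
The linear forms vanishing on $\Delta$ form the kernel of $V^*\to H^0(M^*)$, which is $H^0(\E^*)$. So $\Delta$ spans a linear space of dimension $N-s$. When $c_{k+1}(\E)=0$, the classical bound for the degree of a nondegenerate variety gives
$$\delta\ge\deg\Delta\ge N-s-\dim\Delta+1=r+1-k-s.$$
This is a short proof of the lower bound for globally generated bundles. It shows that equality holds exactly when $P\to\Delta$ has connected general fiber and $\Delta$ is a variety of minimal degree in its span.
\end{remark}

\begin{proof}[Proof of Corollary \ref{ulrich}]
The bundle $\E$ is globally generated and not trivial, so $s=0$ by \cite[Lemma 5.1]{blv}. Then (i) and (ii) follow from Theorems \ref{main} and \ref{ggthm}. By a theorem of Buttinelli (see \cite[proof of Cor.~1]{blv}), $\B_+(\E)$ is the union of the lines on which $\E$ is not ample. So (iii) follows from Theorem \ref{main}(iv).
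\end{proof}

\section{Some examples}\label{examples}

The lower bound in Theorem \ref{main} is optimal for all values of the invariants.

\begin{example}\label{sharp}
Let $1\le k\le n$, $s\ge0$ and $b=r+1-k-s\ge1$. On $X=\P^1\times\P^{k-1}\times\P^{n-k}$ take
$$\E=\O(1,0,0)^{\oplus b}\oplus\O(0,1,0)^{\oplus(k-1)}\oplus\O_X^{\oplus s}.$$
It is pulled back from a bundle on $\P^1\times\P^{k-1}$ with $c_k=b$. Hence $c_{k+1}(\E)=0$, $h^0(\E^*)=s$, and the general $Z$ consists of $b$ disjoint copies of $\P^{n-k}$.
\end{example}

The hypotheses of Theorem \ref{main} cannot be dropped.

\begin{example}\label{notnef}
(a) Let $X$ be the blow-up of $\P^2$ at a point, with exceptional curve $E$, and let $L$ be the pull-back of a line. Take $\E=\O_X(L)\oplus\O_X(L+E)$ and $k=1$. Then $c_2(\E)=1$, but the general $Z$ is the disjoint union of $E$ and a smooth conic.

(b) Let $x\in X=\P^1\times\P^1$. Since $h^1(\O(-2,0))=1$ and $h^2(\O(-2,0))=0$, the space $\Ext^1(\I_x(2,0),\O_X)$ has dimension $2$ and surjects onto the local $\Ext$ at $x$. The universal extension
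$$0\to\O_X^{\oplus2}\xrightarrow{\ \varphi\ }\E\to\I_x(2,0)\to0$$
is therefore a bundle of rank $3$, with $H^0(\E^*)=0$ and $c_3(\E)=0$. Here $k=2$ and $r+1-k-s=2$, but $Z$ is the reduced point $x$.

(c) Reducedness is needed in (ii). For $\E=\O_{\P^1}(1)^{\oplus r}$ and $\varphi$ given by multiplication by a linear form, $Z$ is supported at one point.
\end{example}

The conditions in \eqref{crit} are independent.

\begin{example}\label{indep}
Let $1\le i\le k$ and let $\rho:X\to\P^k$ be the double cover branched along a smooth hypersurface of degree $2i$. A general section of $\E=\rho^*T_{\P^k}(-1)$ vanishes at two points. For $1\le j\le k$ we have
$$H^j(\Lambda^j\E^*)=H^j(\Omega^j_{\P^k}(j))\oplus H^j(\Omega^j_{\P^k}(j-i)).$$
By Bott's formula this is nonzero exactly for $j=i$.

Global generation is also needed in Theorem \ref{ggthm}. If $x$ is a point of an elliptic curve $X$, the section of $\E=\O_X(x)$ has a single zero, while $H^1(\E^*)\ne0$.
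\end{example}

Finally, we show that the equivalence in Theorem \ref{main} is special to loci where the rank drops by one.

\begin{example}\label{corank}
On $\P^1\times\P^5\times\P^5$, with hyperplane classes $h,a,b$, let
$$\G=\mathrm{pr}_2^*\O(1)\oplus\mathrm{pr}_3^*T_{\P^5}(-1),\qquad\E=\mathrm{pr}_1^*\O(1)\oplus\G.$$
Write $s_\lambda=\det(c_{\lambda_i+j-i})$. Since $c(\G)=(1+a)/(1-b)$, we have $s_\lambda(\G)=(a+b)a^jb^i$ for a hook $\lambda=(i+1,1^j)$, and $s_\lambda(\G)=0$ for the other nonempty partitions. The only partitions of size at most $5$ that are not hooks are $(2,2)$, $(3,2)$ and $(2,2,1)$. For these,
$$s_{22}(\E)=h\,s_{21}(\G),\qquad s_{32}(\E)=h\,s_{31}(\G),\qquad s_{221}(\E)=h\,s_{211}(\G).$$
Let $X_0$ be a general complete intersection of six very ample divisors. All Schur classes of $\E$ of degree at most $5$ are nonzero on the fivefold $X_0$. For a general $\varphi:\O_{X_0}^{\oplus7}\to\E$, the locus $D_5(\varphi)$ is a reduced curve of class $s_{22}(\E)$. As $h\,s_{22}(\E)=0$, it lies in finitely many fibers of $X_0\to\P^1$.

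Let $X\to X_0$ be the base change by a general double cover $\P^1\to\P^1$. On $X$ the bundle $\E$ is globally generated and its Schur classes of degree at most $5$ are all nonzero, but $D_5(\varphi)$ is a disconnected reduced curve. The Schur classes of degree at most $5$ of the ample bundle $\O_X(H)^{\oplus7}$ are also all nonzero. For that bundle, however, every locus $D_5$ is connected by \cite{fl1}.
\end{example}

\end{document}
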